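\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gd}{\mathsf{G_\delta}}
\newcommand{\Fs}{\mathsf{F_\sigma}}
\newcommand{\an}{\mathbf{\Sigma}_1^1}
\newcommand{\coan}{\mathbf{\Pi}_1^1}
\newcommand{\sig}{\mathbf{\Sigma}_2^1}
\newcommand{\del}{\mathbf{\Delta}_2^1}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\CBP}{\mathsf{CBP}}
\newcommand{\Ell}{\mathsf{L}}
\newcommand{\VL}{\mathsf{V=L}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\cccc}{\mathfrak{c}}
\newcommand{\re}{\upharpoonright}

\begin{document}

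\title{A shorter path from Polish to completely Baire}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Medini and Zdomskyy studied the following four conditions on a separable
metrizable space: being Polish, the Miller property, the Cantor-Bendixson
property, and being completely Baire. They showed that each implies the next,
that no implication reverses in $\ZFC$, and they found the least complexity of a
consistent counterexample to each converse. We will give a short proof of all of
this. Their hardest counterexample rests on a theorem of Brendle, which we will
derive by watching three sets of integers move a point around a triangle. The
$\ZFC$ implications will come from a single classical lemma. The definable
counterexamples will be written down with bounded quantifiers, with no need for
Martin's Axiom or for definable transfinite recursion.
\end{abstract}

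\maketitle

\section{Introduction}

Throughout, \emph{space} means separable metrizable space. A non-empty space
without isolated points is \emph{crowded}, and a space none of whose subspaces
is crowded is \emph{scattered}. A \emph{Cantor set} is a space homeomorphic to
$2^\omega$. We will be concerned with three properties, the first two of which
come from \cite{kmz}.

\begin{definition}
Let $X$ be a space.
\begin{itemize}
\item $X$ has the \emph{Miller property} ($\MP$) if each countable crowded
subset of $X$ has a crowded subset whose closure in $X$ is compact.
\item $X$ has the \emph{Cantor-Bendixson property} ($\CBP$) if each
non-scattered closed subset of $X$ contains a Cantor set.
\item $X$ is \emph{completely Baire} ($\CB$) if all its closed subspaces are
Baire.
\end{itemize}
\end{definition}

Medini and Zdomskyy determined how these properties relate to one another and to
being Polish, both for arbitrary spaces and for definable ones (Theorems 2.1 and
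5.1 in \cite{mz}). The purpose of this article is to give a simpler proof of
these two results, which appear below as Theorems \ref{mainzfc} and \ref{maind}.
Three things are done differently.

The main change concerns the space that has the $\CBP$ but not the $\MP$. In
\cite{mz}, it is obtained by quoting Brendle's theorem that some Marczewski null
set is not Miller null (Theorem 2.2 in \cite{brendle}). Brendle proves a
partition theorem for Sacks trees, sorts these trees into nine types, builds
``cherry'' and two-dimensional ``mango'' subtrees of Miller trees, and then
analyzes their intersections. We will replace all of this by Lemma
\ref{triangle}, which marks a Cantor set with a label that can be read off any
three of its points. The idea of coding by the oscillation of three elements of
a superperfect set is due to Veli\v{c}kovi\'c and Woodin (Theorem 1 in
\cite{vw}). What we add is that all the triples of a Cantor set can carry the
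same code, so that Cantor sets with different codes are almost disjoint.

Secondly, the $\ZFC$ implications will be deduced from one separation lemma of
Kechris, Louveau and Woodin, whose short proof is included. This avoids
Miller-measurability and the reduction to zero-dimensional spaces, which are
used in \cite{mz} (see also Section 6 in \cite{medini}).

Finally, all three definable counterexamples will be found in $\Ell$. The $\del$
ones will have explicit definitions in which every quantifier is bounded in the
canonical well-order, so that there is no absoluteness to verify. The $\an$ one
will follow by uniformization, in place of the Martin-Solovay theorem.

Sections 2 and 3 deal with arbitrary spaces, and Sections 4 to 6 with definable
ones. No result of \cite{mz} or \cite{brendle} is assumed. Apart from the
elements of the theory of Polish spaces, we will quote only four textbook
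theorems: the Baire property of analytic sets, the Boundedness Lemma,
Kond\^o's theorem, and the definability of the well-order of $\Ell$. We will
often use the following elementary facts (see Section 6 in \cite{kechris}).
Crowded compact spaces are uncountable, and uncountable Polish spaces contain
Cantor sets. Moreover, a Cantor set splits into $\cccc$ disjoint Cantor sets, so
a set of size less than $\cccc$ must miss one of them.

\section{Implications for arbitrary spaces}

We begin with the half of the result that does not mention definability.

\begin{theorem}[Medini, Zdomskyy]\label{mainzfc}
For every space $X$, each of the following conditions implies the next.
\begin{enumerate}
\item $X$ is Polish.
\item $X$ has the $\MP$.
\item $X$ has the $\CBP$.
\item $X$ is $\CB$.
\end{enumerate}
For $i=1,2,3$, one can construct in $\ZFC$ a space that satisfies $(i+1)$ but
not $(i)$.
\end{theorem}
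\begin{proof}
Polish spaces are analytic and $\CB$, so $(1)\rightarrow(2)$ is a special case
of Corollary \ref{analytic}. For $(2)\rightarrow(3)$, let $C$ be closed and
non-scattered. By separability, $C$ has a countable crowded subset. The $\MP$
then gives a crowded compact subset of $C$, which contains a Cantor set. A
closed countable crowded subspace violates the $\CBP$, so $(3)\rightarrow(4)$
follows from Proposition \ref{hurewicz}. For the counterexamples, see
Proposition \ref{luzin} ($i=1$), Propositions \ref{brendle} and \ref{cbpnotmp}
($i=2$), and Proposition \ref{bernstein} ($i=3$).
\end{proof}

The next lemma is a form of a theorem from \cite{klw} (see Theorem 21.22 in
\cite{kechris}). The proof is a standard scheme in the style of Hurewicz.

\begin{lemma}[Kechris, Louveau, Woodin]\label{klw}
Let $A$ and $B$ be disjoint subsets of a compact space $Z$, with $A$ analytic.
If no $\Fs$ subset of $Z$ contains $A$ and misses $B$, then there is a countable
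crowded $Q\subseteq B$ such that $\cl(Q)\subseteq Q\cup A$.
\end{lemma}
\begin{proof}
Fix a metric $d$ on $Z$ and a continuous surjection
$f:\omega^\omega\longrightarrow A$. Call a set \emph{small} if it is contained
in an $\Fs$ that misses $B$. Remove from $\omega^\omega$ all open sets with
small image, and let $M$ be what is left. Countably many of these open sets have
the same union, so $f[\omega^\omega\setminus M]$ is small. Hence
$M\neq\varnothing$, and no non-empty relatively open $U\subseteq M$ has small
image. In particular, $\cl(f[U])$ meets $B$ for every such $U$.

We will choose non-empty relatively open sets $U_s\subseteq M$ and points $b_s$
for $s\in\omega^{<\omega}$, starting with $U_\varnothing=M$. Given $U_s$, pick
$b_s\in B\cap\cl(f[U_s])$. Since $b_s\notin f[U_s]$ and $f$ is continuous, for
each $n$ we can pick $U_{s^\frown n}\subseteq U_s$ of diameter at most
$2^{-|s|}$ such that
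$$
\cl(f[U_{s^\frown n}])\subseteq\{z\in Z:0<d(z,b_s)<2^{-n}\}.
$$
Set $Q_s=\{b_t:t\supseteq s\}\subseteq\cl(f[U_s])$ and $Q=Q_\varnothing$. The
displayed inclusion shows that $Q$ is crowded, and that
$\cl(Q_s)=\{b_s\}\cup\bigcup_n\cl(Q_{s^\frown n})$. So, given
$z\in\cl(Q)\setminus Q$, there is $a\in\omega^\omega$ such that
$z\in\cl(Q_{a\re k})\subseteq\cl(f[U_{a\re k}])$ for all $k$. The sets
$U_{a\re k}$ converge to a point $p\in\omega^\omega$, and $z=f(p)\in A$ by
continuity.
\end{proof}

\begin{corollary}\label{category}
The conclusion of Lemma \ref{klw} holds for disjoint subsets $A$ and $B$ of a
compact space whenever $B$ is dense and $A$ is a non-meager set with the Baire
property.
\end{corollary}
\begin{proof}
Shrink $A$ to a non-meager $\Gd$, and note that an $\Fs$ which misses $B$ is
meager.
\end{proof}

\begin{proposition}[Hurewicz]\label{hurewicz}
A space $X$ is $\CB$ if and only if it has no closed countable crowded subspace.
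\end{proposition}
\begin{proof}
Countable crowded spaces are not Baire. Conversely, suppose that some closed
subspace of $X$ is not Baire. It has a non-empty meager open subset, whose
closure $F$ is meager in itself. Let $K$ be a metrizable compactification of
$F$. Then $F$ is dense and meager in $K$, so Corollary \ref{category} applies to
$A=K\setminus F$ and $B=F$. The resulting $Q$ is closed in $F$, hence in $X$.
\end{proof}

\begin{proposition}\label{criterion}
Let $X$ be a $\CB$ subspace of a compact space $Z$. If $X\cap K$ has the Baire
property in $K$ for every crowded compact $K\subseteq Z$, then $X$ has the
$\MP$.
\end{proposition}
\begin{proof}
Let $Q\subseteq X$ be countable and crowded, and let $K$ be its closure in $Z$.
The set $X\cap K$ is a dense Baire subspace of $K$, so it is non-meager in $K$,
while $Q$ is meager in $K$. Apply Corollary \ref{category} in $K$ to
$A=(X\cap K)\setminus Q$ and $B=Q$. We obtain a crowded $Q'\subseteq Q$ whose
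closure in $K$ is contained in $X$.
\end{proof}

\begin{corollary}\label{analytic}
Every analytic $\CB$ space has the $\MP$.
\end{corollary}
\begin{proof}
Embed the space in $[0,1]^\omega$, and recall that analytic subsets of Polish
spaces have the Baire property (Theorem 21.6 in \cite{kechris}).
\end{proof}

\section{Counterexamples in ZFC}

The cases $i=3$ and $i=1$ are handled by classical sets, through the following
well-known observation.

\begin{lemma}\label{imperfect}
Let $Y$ be an uncountable subset of a compact space $Z$, and assume that $Y$
contains no Cantor set. Then $Z\setminus Y$ is $\CB$ but not Polish.
\end{lemma}
\begin{proof}
If $Q$ were closed, countable and crowded in $Z\setminus Y$, then
$\cl(Q)\setminus Q$ would be an uncountable $\Gd$ of $Z$ contained in $Y$, so
$Y$ would contain a Cantor set. Thus $Z\setminus Y$ is $\CB$ by Proposition
\ref{hurewicz}. Every compact subset of $Y$ is countable, so $Y$ is not an
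$\Fs$. Hence $Z\setminus Y$ is not a $\Gd$, and it is not Polish.
\end{proof}

A set $B\subseteq 2^\omega$ is \emph{Bernstein} if neither $B$ nor its
complement contains a Cantor set. Such sets exist in $\ZFC$ (Example 8.24 in
\cite{kechris}), and they are uncountable and dense. They are also the examples
used in \cite{mz} for $i=3$.

\begin{proposition}\label{bernstein}
Every Bernstein set is $\CB$ and fails the $\CBP$.
\end{proposition}
\begin{proof}
It is $\CB$ by Lemma \ref{imperfect}. It is crowded and contains no Cantor set.
\end{proof}

The set $Y$ in the next proof is a perfectly meager set that goes back to Luzin
and Sierpi\'nski (see Section 5 in \cite{miller}).

\begin{proposition}\label{luzin}
There is a non-Polish space with the $\MP$.
\end{proposition}
\begin{proof}
Let $\WO\subseteq Z=2^{\omega\times\omega}$ be the coanalytic set of all
well-orders of $\omega$. Let $Y\subseteq\WO$ contain exactly one element of each
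countably infinite order type. By the Boundedness Lemma (Corollary 25.14 in
\cite{jech}), only countably many order types occur in an analytic subset of
$\WO$. So every such subset has countable intersection with $Y$. In particular,
Lemma \ref{imperfect} shows that $X=Z\setminus Y$ is $\CB$ and not Polish. If
$K\subseteq Z$ is crowded and compact, then $\WO\cap K$ has the Baire property
in $K$, so it is the union of a $\Gd$ and a meager subset of $K$. It follows
that $Y\cap K$ is meager in $K$. Hence $X$ has the $\MP$ by Proposition
\ref{criterion}.
\end{proof}

We now turn to the case $i=2$. Identify $2^\omega$ with the power set of
$\omega$, and let $\Fin$ be the countable crowded subspace consisting of the
finite sets. We will write $E=^\ast E'$ if $E$ and $E'$ have finite symmetric
difference.

Let $T$ be a set of three infinite subsets of $\omega$ with pairwise finite
intersections, and place them at the vertices of a triangle. Go through the
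integers that belong to exactly one member of $T$ in increasing order, and each
time move to the vertex that contains the current integer (doing nothing if
already there). This produces an infinite walk, each step of which is either
clockwise or counterclockwise. A \emph{run} is a maximal sequence of consecutive
steps in the same direction. Let $R(T)$ be the set of lengths of the finite
runs. A different placement either preserves all directions or reverses them
all, so $R(T)$ depends only on $T$.

\begin{lemma}\label{triangle}
Let $Q\subseteq\Fin$ be crowded, and let $E$ be an infinite set of positive
integers. Then there is a Cantor set $P\subseteq\cl(Q)$, consisting of infinite
sets with pairwise finite intersections, such that
$$
R(T)=^\ast\{3k-1:k\in E\}
$$
for every three-element set $T\subseteq P$.
\end{lemma}
\begin{proof}
Cut the positive integers into consecutive intervals $I_0,I_1,\ldots$ whose
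sizes enumerate $E$. List $2^{<\omega}$ level by level, where a level $n\in I_j$
is listed in lexicographic order if $j$ is even, and in the reverse order if $j$
is odd.

Following this list, we will choose $q_t\in Q$ for $t\in 2^{<\omega}$. Let
$q_\varnothing$ be arbitrary. When $t=s^\frown i$ is reached, take $m$ above all
elements of the sets chosen so far. Since $q_s$ is not isolated in $Q$, there is
$q_t\in Q$ such that $q_t\neq q_s$ and $q_t\cap m=q_s$. Call $q_t\setminus q_s$
the \emph{block} of $t$. Thus the blocks are non-empty, and they appear in
$\omega$ one after another, above $q_\varnothing$, in the order of our list.

For $a\in 2^\omega$, set $x_a=\bigcup_nq_{a\re n}$. These sets are infinite, and
any two of them have finite intersection. Since $x_a\cap n=q_{a\re n}\cap n$ for
all $n$, the injection $a\mapsto x_a$ is continuous and takes values in
$\cl(Q)$. Let $P$ be its range.

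Consider $T=\{x_u,x_v,x_w\}$, where $u<v<w$ lexicographically. For all large
$n$ we have $u\re n<v\re n<w\re n$, so level $n$ contributes one block to each
member of $T$, and this block misses the other two members. Therefore, for large
$j$, the levels in $I_j$ make the walk visit
$$
(x_u\,x_v\,x_w)^{|I_j|}\ \text{ if $j$ is even,}\qquad
(x_w\,x_v\,x_u)^{|I_j|}\ \text{ if $j$ is odd,}
$$
where the exponent denotes repetition. In either case, these are $3|I_j|-1$
steps in one direction. The levels in $I_{j+1}$ start from the vertex where
those in $I_j$ stopped, and go in the opposite direction. So, with finitely many
exceptions, the runs are exactly these stretches.
\end{proof}

The rest is a familiar selection from a maximal almost disjoint family of Cantor
sets (compare Theorem 5.10 in \cite{miller}). The statement is the topological
form of what Brendle proved in \cite{brendle}.

\begin{proposition}[Brendle]\label{brendle}
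There is $Y\subseteq 2^\omega\setminus\Fin$ with the following properties.
\begin{enumerate}
\item[(A)] Every Cantor set in $2^\omega$ contains a Cantor set that misses $Y$.
\item[(B)] $Y$ meets $\cl(Q)$ for every crowded $Q\subseteq\Fin$.
\end{enumerate}
\end{proposition}
\begin{proof}
There are only $\cccc$ crowded sets $Q\subseteq\Fin$, and the classes of
$=^\ast$ are countable. So we can assign to them infinite sets $E_Q$ of positive
integers, no two of which are equivalent under $=^\ast$. Let $P_Q$ be given by
Lemma \ref{triangle} for $Q$ and $E_Q$. If $Q\neq Q'$, then $P_Q$ and $P_{Q'}$
share at most two points.

Extend the family of all $P_Q$ to a maximal family of Cantor sets in $2^\omega$
with pairwise countable intersections. Enumerate it without repetitions as
$\{K_\alpha:\alpha<\kappa\}$, where $\kappa\leq\cccc$. Choose
$$
y_\alpha\in K_\alpha\setminus\Big(\Fin\cup\bigcup_{\beta<\alpha}K_\beta\Big),
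$$
which is possible because fewer than $\cccc$ points of $K_\alpha$ are excluded.
Then $Y=\{y_\alpha:\alpha<\kappa\}$ meets every $P_Q$, which gives (B). For (A),
let $K$ be a Cantor set. By maximality, some $K\cap K_\beta$ is uncountable, so
it contains a Cantor set. Since
$Y\cap K_\beta\subseteq\{y_\alpha:\alpha\leq\beta\}$ has size less than $\cccc$,
a smaller Cantor set misses $Y$.
\end{proof}

\begin{proposition}\label{cbpnotmp}
If $Y\subseteq 2^\omega\setminus\Fin$ satisfies \textup{(A)} and \textup{(B)},
then $X=2^\omega\setminus Y$ has the $\CBP$ and fails the $\MP$.
\end{proposition}
\begin{proof}
Let $C$ be closed in $X$ and non-scattered. Its closure $\cl(C)$ in $2^\omega$
is uncountable, so by (A) it contains a Cantor set that misses $Y$. This Cantor
set lies in $\cl(C)\cap X=C$. On the other hand, by (B), no crowded subset of
$\Fin\subseteq X$ has compact closure in $X$.
\end{proof}

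\section{Implications for definable spaces}

Given a projective pointclass $\mathbf{\Gamma}$, a space is said to be
$\mathbf{\Gamma}$ if it is homeomorphic to a $\mathbf{\Gamma}$ subset of a Polish
space. Since Polish spaces embed in $[0,1]^\omega$ as $\Gd$ sets, such a space
can be taken to be a $\mathbf{\Gamma}$ subset of $[0,1]^\omega$. In the following
theorem, parts (a) and (c) show that the complexities in (d) and (e) cannot be
lowered.

\begin{theorem}[Medini, Zdomskyy]\label{maind}
Let $(1)$--$(4)$ be the conditions of Theorem \ref{mainzfc}.
\begin{enumerate}
\item[(a)] All four conditions are equivalent for $\coan$ spaces.
\item[(b)] Under Projective Determinacy, they are equivalent for projective
spaces.
\item[(c)] Conditions $(2)$, $(3)$ and $(4)$ are equivalent for $\an$ spaces.
\item[(d)] Under $\VL$, some $\an$ space satisfies $(2)$ but not $(1)$.
\item[(e)] Under $\VL$, for $i=2,3$, some $\del$ space satisfies $(i+1)$ but not
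$(i)$.
\end{enumerate}
\end{theorem}
\begin{proof}
In view of Theorem \ref{mainzfc}, parts (a), (b) and (c) follow from Proposition
\ref{coanalytic}, Proposition \ref{projective} and Corollary \ref{analytic}
respectively. Part (d) is Proposition \ref{Lanalytic}. For (e), combine
Propositions \ref{Lbrendle} and \ref{cbpnotmp} if $i=2$, and Propositions
\ref{Lbernstein} and \ref{bernstein} if $i=3$.
\end{proof}

The next two results are classical (see Section 21.F and Exercise 28.20 in
\cite{kechris}). We include the usual arguments for completeness.

\begin{proposition}[Hurewicz]\label{coanalytic}
Every $\coan$ space $X$ that is $\CB$ is Polish.
\end{proposition}
\begin{proof}
View $X$ as a $\coan$ subset of $Z=[0,1]^\omega$. If $X$ is not a $\Gd$, then
Lemma \ref{klw} applies to $A=Z\setminus X$ and $B=X$, and it yields a closed
countable crowded subspace of $X$.
\end{proof}

\begin{proposition}\label{projective}
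Under Projective Determinacy, every projective space $X$ that is $\CB$ is
Polish.
\end{proposition}
\begin{proof}
View $X$ as a projective subset of $Z=[0,1]^\omega$, and fix a continuous
surjection $g:2^\omega\longrightarrow Z$. Consider the Wadge game in which
players I and II alternately play bits, building $x$ and $y$ in $2^\omega$
respectively, and II wins when $g(x)\in X\leftrightarrow y\notin\Fin$. This game
is determined.

A winning strategy for II is a continuous map $h:2^\omega\longrightarrow
2^\omega$ such that $Z\setminus X=g[h^{-1}[\Fin]]$. This set is
$\sigma$-compact, so $X$ is Polish.

A winning strategy for I, followed by $g$, is a continuous map
$h:2^\omega\longrightarrow Z$ such that $h^{-1}[X]=\Fin$. Then
$Q=h[\Fin]=h[2^\omega]\cap X$ is countable and closed in $X$. Since $X$ is
$\CB$, there is an open $V\subseteq Z$ such that $V\cap Q$ is a singleton
$\{q\}$. On the non-empty open set $h^{-1}[V]$, the map $h$ takes the value $q$
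at every point of $\Fin$, hence everywhere. So $h^{-1}[V]\subseteq\Fin$, which is
impossible.
\end{proof}

\section{Preliminaries about bounded quantifiers}

The only fact about $\Ell$ that we will need is the following (see Theorem 25.26
and Lemma 25.27 in \cite{jech}, and transfer them to $2^\omega$ by a Borel
isomorphism).

\begin{theorem}[G\"odel, Addison]\label{good}
Under $\VL$, there is a well-order $\prec$ of $2^\omega$ of type $\omega_1$ such
that the relation $\{z_n:n\in\omega\}=\{y:y\preceq x\}$ between
$z\in(2^\omega)^\omega$ and $x\in 2^\omega$ is $\sig$.
\end{theorem}

Fix such a well-order for the rest of the article. A quantifier is
\emph{bounded} if it ranges over $\{y:y\prec x\}$ or $\{y:y\preceq x\}$ for a
variable $x$. We will use Theorem \ref{good} through this standard consequence.

\begin{corollary}\label{bounded}
Under $\VL$, every relation built from Borel relations and $\prec$ by Boolean
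connectives and bounded quantifiers is $\del$.
\end{corollary}
\begin{proof}
The formula $\forall y\preceq x\ \varphi(y)$ holds exactly when some $z$
enumerates $\{y:y\preceq x\}$ and satisfies $\forall n\ \varphi(z_n)$, and
likewise for $\exists$. So both quantifiers preserve $\sig$. By taking
complements, they preserve $\del$. The relation $y\preceq x$ is equivalent to
$\exists y'\preceq x\ (y'=y)$, and strict bounds are obtained by adding the
clause $y\neq x$.
\end{proof}

Also fix a Borel map from $2^\omega$ onto the set of perfect subtrees of
$2^{<\omega}$, and let $K_c$ be the set of branches of the tree assigned to $c$.
The sets $K_c$ are precisely the Cantor sets in $2^\omega$. Call $c$
\emph{thin} if $K_c\cap\Fin=\varnothing$, and \emph{full} if $K_c\cap\Fin$ is
dense in $K_c$. Since $\Fin$ is countable, both conditions are Borel, as is the
relation $x\in K_c$.

\section{Definable counterexamples}

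The existence of the first set below is well-known.

\begin{proposition}\label{Lbernstein}
Under $\VL$, there is a $\del$ Bernstein set.
\end{proposition}
\begin{proof}
Call $u\in 2^\omega$ a \emph{checkpoint} if
$$
\forall c\prec u\ \forall v\prec u\ \exists x\prec u\ (v\prec x\wedge x\in K_c).
$$
Each $K_c$ is uncountable, hence unbounded with respect to $\prec$. So the
checkpoints form a closed unbounded set, which contains the least real. Let
$\langle u_\xi:\xi<\omega_1\rangle$ be its increasing enumeration. The
$\prec$-intervals $J_\xi=[u_\xi,u_{\xi+1})$ partition $2^\omega$, and $K_c$
meets $J_\xi$ whenever $c\prec u_{\xi+1}$. Therefore
$B=\bigcup\{J_\xi:\xi\text{ is a successor}\}$ is a Bernstein set. Finally,
$x\in B$ if and only if there is a checkpoint $u\prec x$ such that exactly one
checkpoint lies in $(u,x]$. So $B$ is $\del$ by Corollary \ref{bounded}.
\end{proof}

The next set comes from the same diagonalization as Proposition 7.2 in
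\cite{mz}.

\begin{proposition}\label{Lbrendle}
Under $\VL$, there is a $\del$ set $Y\subseteq 2^\omega\setminus\Fin$ that
satisfies \textup{(A)} and \textup{(B)}.
\end{proposition}
\begin{proof}
Say that $x$ is \emph{good} for $c$ if $c\prec x$, $x\in K_c\setminus\Fin$, and
$x\notin K_d$ for every thin $d\prec c$. If $c$ is full and $d$ is thin, then
$K_c\cap K_d$ is nowhere dense in $K_c$. So, by the Baire category theorem,
every full $c$ has a good point. Let $y_c$ be the least one, and set
$Y=\{y_c:c\text{ is full}\}$. Then $x\in Y$ if and only if there is a full
$c\prec x$ such that $x$ is good for $c$ and no $x'\prec x$ is. So $Y$ is $\del$
by Corollary \ref{bounded}.

If $Q\subseteq\Fin$ is crowded, then $\cl(Q)=K_c$ for some full $c$, which gives
(B). Every Cantor set in $2^\omega$ contains $K_d$ for some thin $d$, and
$Y\cap K_d\subseteq\{y_c:c\preceq d\text{ is full}\}$ is countable. This gives
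(A).
\end{proof}

For the link between coanalytic sets without perfect subsets and analytic $\CB$
spaces, which the last proof exploits, see also Theorem 4.1 in \cite{tz}.

\begin{proposition}\label{Lanalytic}
Under $\VL$, there is a non-Polish $\an$ space with the $\MP$.
\end{proposition}
\begin{proof}
Let $B$ be given by Proposition \ref{Lbernstein}. It is the projection of a
$\coan$ subset of $Z=2^\omega\times 2^\omega$. By Kond\^o's theorem that $\coan$
relations have $\coan$ uniformizations (Theorem 36.14 in \cite{kechris}), $B$ is
the one-to-one projection of a $\coan$ set $Y\subseteq Z$. Then $Y$ is
uncountable, and it contains no Cantor set because $B$ contains none. By Lemma
\ref{imperfect}, the $\an$ space $Z\setminus Y$ is $\CB$ and not Polish. It has
the $\MP$ by Corollary \ref{analytic}.
\end{proof}

In \cite{mz}, a space of this kind is obtained from
$\mathsf{MA}+\neg\mathsf{CH}+\omega_1=\omega_1^\Ell$. The above argument covers
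that case too, since $\omega_1=\omega_1^\Ell$ already yields an uncountable
$\coan$ set containing no Cantor set (Theorem 13.12 in \cite{kanamori}).

\end{document}
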